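# Optimal investment with counterparty risk for an arbitrary default time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao and Pham split utility maximization with counterparty risk into a before-default and an after-default problem, assuming that the default time has a positive conditional density. We prove an exact decomposition for every default time and every increasing concave utility. It has one new term, U(∞) times the probability of an explicit singular event. It follows that, when the loss at default is nonzero, the existence of a conditional density is equivalent to the absence of arbitrage of the first kind. For power utility we extend the backward equation of Jiao and Pham and answer their uniqueness question.

## 1. Known results and new results

Jiao and Pham [1] study a stock driven by a Brownian motion W. At a default time τ the stock loses a fraction γ of its value, and it is then traded with new coefficients. They assume

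$$P(\tau\in d\theta\mid\mathcal F_t)=\alpha_t(\theta)\,d\theta,\qquad \alpha>0. \tag{DH}$$

Their main result, Theorem 3.1, expresses the maximal expected utility through two control problems in the Brownian filtration. For power utility, their Theorem 4.2 identifies the value as an extremal solution of a backward stochastic differential equation (BSDE). They leave its uniqueness open.

The strongest related results that I know are these.

- Pham [2] and Jiao, Kharroubi and Pham [3] extend the decomposition to several defaults, still under a density hypothesis.
- Salmerón, Di Nunno and D'Auria [4] drop the density hypothesis for logarithmic utility. They identify the existence of an *intensity* as the essential condition for a locally optimal strategy.
- A positive density is *sufficient* for absence of arbitrage [5]. Absence of arbitrage has been related to immersion under an equivalent measure [6]. Arbitrage of the first kind has been analysed for markets stopped at τ [7] and for honest times [8]. Imkeller and Perkowski [9] relate a generalized Jacod condition to supermartingale densities. Song [10] studies times with a density relative to an increasing process.
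- Nutz [11] derives the power-utility Bellman equation in semimartingale markets when an optimal strategy exists, and proves minimality and verification theorems. Frei, Mocha and Westray [12] show non-uniqueness in continuous markets.

This paper proves the following.

1. **Theorem A** gives the decomposition with no hypothesis on the law of τ. It needs no density, intensity, absence of arbitrage, or finiteness of the value. It also identifies the exact event on which unbounded profits are possible.
2. **Corollary B** shows that for γ ≠ 0 a conditional density is *necessary* as well as sufficient for absence of arbitrage of the first kind. An intensity is not enough (Example 1), and the necessity fails for two defaults (Example 2).
3. **Theorem C** establishes the BSDE for every τ with positive conditional survival probability and finite value. This includes markets with arbitrage and no optimal strategy. Together with Example 3, it answers the uniqueness question of [1].

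## 2. The model and the main theorem

### The market

Let C be the space of continuous paths [0,T] → ℝᵈ starting at 0, with Wiener measure 𝕎. Put

$$\Omega_1=C\times(0,T],\qquad \Omega=\Omega_1\cup(C\times\{\infty\}),$$

with coordinates (W,τ). A default after T is recorded as τ = ∞. Let **P be any Borel probability on Ω with first marginal 𝕎**.

Let 𝔽 be the filtration of W, and 𝔾 that of W and $1_{\{\tau\le t\}}$. Put $G_T=P(\tau=\infty\mid\mathcal F_T)$. Filtrations are augmented as usual, but predictable processes are always taken in versions that are predictable for the raw filtrations.

The 𝔽-predictable σ-field 𝒫 is a σ-field on Ω₁. Thus an 𝔽-predictable process φ is also the random variable $\varphi_\tau$ on Ω₁. Every 𝔾-predictable process splits as

$$h_t=h^0_t1_{\{t\le\tau\}}+h^1_t1_{\{t>\tau\}},$$

with h⁰ 𝔽-predictable.

There are a bond with price 1 and d stocks with returns $\mu\,dt+\sigma\,dW-\gamma\,d1_{\{\tau\le t\}}$. The coefficients are 𝔾-predictable and σ is invertible. Put ϑ = σ⁻¹μ and g = σ⁻¹γ. Only $g_\tau$ matters, so we take g to be 𝔽-predictable. Our only assumption, also made in [1], is

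$$I:=\int_0^T|\vartheta_t|^2dt<\infty\quad P\text{-a.s.} \tag{1}$$

We describe portfolio proportions π by h = σᵀπ. With initial capital x > 0, terminal wealth is

$$\zeta(h)=X_T(h^0)\,1_{\{\tau=\infty\}}+X_\tau(h^0)(1-h^0_\tau\cdot g_\tau)L(h^1)\,1_{\Omega_1},\tag{2}$$

where

$$X_t(h^0)=x\exp\Big(\int_0^th^0\cdot dW+\int_0^t\big(h^0\cdot\vartheta^0-\tfrac12|h^0|^2\big)ds\Big),$$

$$L(h^1)=\exp\Big(\int_\tau^Th^1\cdot dW+\int_\tau^T\big(h^1\cdot\vartheta-\tfrac12|h^1|^2\big)ds\Big).$$

Let 𝒜⁰ be the set of 𝔽-predictable h⁰ such that $\int_0^T(|h^0|^2+|h^0\cdot\vartheta^0|)dt<\infty$ a.s. and $h^0_\tau\cdot g_\tau<1$ a.s. on Ω₁.

Call h¹ *elementary* if it is a bounded predictable step process on a deterministic partition, restricted to (τ,T]. Its integral is then a finite sum. Let $\mathcal C_{el}$ be the set of ζ(h) with h⁰ ∈ 𝒜⁰ and h¹ elementary. The set 𝒞 of attainable wealths is defined as follows.

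- If W is a 𝔾-semimartingale, 𝒞 consists of all ζ(h) with h 𝔾-predictable, W-integrable, and $h_\tau\cdot g_\tau<1$ a.s. on Ω₁. Under (DH) this is the class of [1].
- Otherwise general integrals after τ are undefined, and we put $\mathcal C=\operatorname{conv}\mathcal C_{el}$.

Lemmas 2 and 3 below show that the two definitions give the same value when both apply.

Let U: (0,∞) → ℝ be nondecreasing and concave, and set

$$V(x)=\sup_{\zeta\in\mathcal C}E\,U(\zeta).$$

An integral or conditional expectation is −∞ when that of the negative part is infinite. A sum containing such a term is −∞, and ∞·0 = 0. *No arbitrage of the first kind* (NA₁) means that 𝒞 is bounded in probability.

### The singular event

Let A be the 𝔽-dual predictable projection of $1_{\{\tau\le t\}}$. Define two finite measures on Ω₁:

$$\lambda(dw,d\theta)=\mathbb W(dw)\,d\theta,\qquad Q(dw,d\theta)=\mathbb W(dw)\,dA_\theta(w).$$

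By definition of A, Q = P on 𝒫. We take two Lebesgue decompositions.

First, decompose Q with respect to λ on 𝒫. This gives a λ-null set N ∈ 𝒫 and a predictable a ≥ 0, vanishing on N, such that

$$dA=a\,dt+1_N\,dA.$$

Second, decompose $P|_{\Omega_1}$ with respect to Q on the Borel sets. This gives a density ρ₀ and a Q-null set Σ₂ carrying the singular part. Put

$$\Sigma_1=N\cap\{g\ne0\},\qquad \Sigma=\Sigma_1\cup\Sigma_2,\qquad \rho=\rho_01_{\Sigma_1^c}.$$

Then

$$P(\,\cdot\,\cap(\Omega_1\setminus\Sigma))=\rho\,Q.\tag{3}$$

Write $(w\otimes_\theta w')_t=w_{t\wedge\theta}+w'_t-w'_{t\wedge\theta}$. For Borel Φ ≥ 0 on Ω₁, set

$$\Pi\Phi(w,\theta)=\int\Phi(w\otimes_\theta w',\theta)\,\mathbb W(dw').$$

**Lemma 1.** We have $\Pi\Phi=E_Q[\Phi\mid\mathcal P]$ and $\int\Phi\,dQ=\int_{\Omega_1}\Pi\Phi\,dP$. Under Q, after normalization if Q ≠ 0, the process $W_t-W_{t\wedge\tau}$ is a 𝔾-Brownian motion started at time τ.

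*Proof.* ΠΦ is a Borel function of $(w_{\cdot\wedge\theta},\theta)$, so it is predictable. If Φ is a bounded continuous function of w alone, ΠΦ is the continuous martingale closed by Φ. By a monotone class argument, ΠΦ is the predictable projection of Φ in general.

Since A is predictable, ΠΦ is the stated conditional expectation. The integral identity follows from Q = P on 𝒫. It says that Q is the law of $(W\otimes_\tau W',\tau)$ on {τ ≤ T}, where W′ is an independent Brownian motion. This gives the last claim. ∎

Let 𝒜¹ be the set of 𝔾-predictable h¹ with $\int_\tau^T(|h^1|^2+|h^1\cdot\vartheta|)dt<\infty$ Q-a.e. For these, Lemma 1 defines L(h¹) under Q. For a positive 𝒫-measurable η, the **after-default value** is

$$v(\eta)=\operatorname*{ess\,sup}_{h^1\in\mathcal A^1}\ \Pi\big[\rho\,U(\eta L(h^1))\big],$$

with the essential supremum taken under Q. This is the Brownian after-default problem of [1], with weight ρ. Being 𝒫-measurable, v(η) is an 𝔽-predictable process.

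**Theorem A.** For every P satisfying (1):

(i) 𝒞 is bounded in probability on Σᶜ, and some sequence in 𝒞 tends to ∞ in probability on Σ. In particular, NA₁ holds if and only if P(Σ) = 0.

(ii) For every nondecreasing concave U,

$$V(x)=U(\infty)P(\Sigma)+\sup_{h^0\in\mathcal A^0}\Big\{E\big[G_TU(X_T(h^0))\big]+E\int_0^Tv\big(X(h^0)(1-h^0\cdot g)\big)_\theta\,dA_\theta\Big\}.\tag{4}$$

The last term is understood as an integral against Q.

Under (DH) we have P(Σ) = 0, dA = a dθ and $\rho a=\alpha_T(\theta)$. Then (4) is Theorem 3.1 of [1].

**Corollary B.** Suppose that $\gamma_\tau\ne0$ a.s. on {τ ≤ T}. Let α(θ)dθ be the absolutely continuous part of $P(\tau\in d\theta\mid\mathcal F_T)$ on (0,T]. Then

$$\alpha=\rho a,\qquad P(\Sigma)=P(\tau\le T)-E\int_0^T\alpha(\theta)\,d\theta.$$

Hence **NA₁ holds if and only if τ has a conditional density on (0,T]**, which is allowed to vanish. If it has none, V(x) = ∞ for every U that is unbounded above.

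*Proof.* Here Q(N∖Σ₁) = P(N∖Σ₁) = 0, so ρQ = ρaλ. The predictable set {a = 0}∖N is Q-null, hence P-null. So, up to a P-null set, Σ lies in N ∪ (Σ₂ ∩ {a > 0}), which is λ-null. By (3), ρaλ + P(· ∩ Σ) is the Lebesgue decomposition of $P|_{\Omega_1}$ with respect to λ. Now apply Theorem A. ∎

## 3. Proof of Theorem A

Let ℛ be the set of payoffs (2) with h⁰ ∈ 𝒜⁰ and h¹ ∈ 𝒜¹, where L is computed under Q. By (3), they are defined P-a.s. on Σᶜ.

Both 𝒞 and ℛ contain the constant x and are convex. Indeed, splitting the capital between h and h′ is the strategy ch + (1−c)h′, where c ∈ [0,1] is the predictable fraction of current wealth in the first account.

**Lemma 2.** With closures taken in P-probability:

(a) 𝒞 and $\operatorname{conv}\mathcal C_{el}$ have the same closure.

(b) Restricted to Σᶜ, 𝒞 and ℛ have the same closure.

*Proof.* We use two standard approximations, valid under any measure for which the integrator is a semimartingale.

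First, an integrable h is approximated by its truncations $h1_{\{|h|+|\vartheta|\le n\}}$, by dominated convergence for stochastic integrals. Truncation preserves the constraint h·g < 1, and the jump factors in (2) converge pointwise.

Second, by the monotone class theorem, each bounded predictable h¹ admits elementary $h_n$ such that $\int_\tau^T(h_n-h^1)\cdot dW$ and $\int_\tau^T|h_n-h^1|^2dt$ tend to 0 in measure.

In both cases the integrals of h·ϑ converge on {I < ∞}, by Cauchy–Schwarz.

(a) Only the semimartingale case needs proof. The 𝔽- and 𝔾-integrals of a bounded 𝔽-predictable process agree. So truncating h⁰ approximates each element of $\mathcal C_{el}$ from 𝒞. Conversely, take an element of 𝒞 and truncate h, which puts h⁰ in 𝒜⁰. Then approximate h¹ by elementary processes.

(b) Apply the approximations to h¹ under Q. They approximate each member of 𝒜¹ by elementary processes, and each elementary process by its truncations, which lie in 𝒜¹. Elementary integrals do not depend on the measure. By (3), convergence in Q-measure implies convergence in P-probability on Ω₁∖Σ. So $\mathcal C_{el}$ and ℛ have the same closure on Σᶜ. This closure is convex, and (a) finishes the proof. ∎

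**Lemma 3.** Let m be a finite measure and 𝒦 a convex set of positive functions containing the constant x. Suppose that $\zeta_n\in\mathcal K$ and $\liminf\zeta_n\ge\zeta$ m-a.e., where ζ takes values in (0,∞]. Then $\int U(\zeta)\,dm\le\sup_{\zeta'\in\mathcal K}\int U(\zeta')\,dm$.

*Proof.* The functions $U(\varepsilon x+(1-\varepsilon)\zeta_n)$ are bounded below by U(εx). By Fatou's lemma and concavity, the supremum is at least $\varepsilon\int U(x)dm+(1-\varepsilon)\int U(\zeta)dm$. Let ε → 0. ∎

### Step 1. Boundedness on Σᶜ

By Lemma 2 it suffices to treat ℛ. Let

$$M=\mathcal E\Big(\tfrac12\int h^0\cdot dW\Big),\qquad M^*=\sup_tM_t,\qquad M'=\mathcal E\Big(\tfrac12\int_\tau^\cdot h^1\cdot dW\Big)_T.$$

Since h·ϑ ≤ |h|²/4 + |ϑ|², we have $\zeta(h)\le xe^I(M^*)^2$ on {τ = ∞}, and

$$\zeta(h)\le xe^IM^*\big(M^*+M_\tau|h^0_\tau||g_\tau|\big)(M')^2\quad\text{on }\Omega_1\setminus\Sigma.$$

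We bound each factor in probability, uniformly in h. We have P(M* > c) ≤ 1/c. Also ∫M′dQ ≤ 1, so (3) handles M′.

Stopping M at the level c ≥ 1 gives $P(\langle M\rangle_T>c^2)\le2/c$. Since $\int_0^TM^2|h^0|^2dt=4\langle M\rangle_T$, the processes M|h⁰| are bounded in λ-measure. They are predictable, and P(·∖N) = aλ on 𝒫. Hence the variables $M_\tau|h^0_\tau|$ are bounded in probability on Ω₁∖N. On N∖Σ we have $g_\tau=0$.

### Step 2. Unbounded profit on Σ₁

Take $h^0=-n1_{\Sigma_1}g/|g|^2$ and h¹ = 0. Since h⁰ = 0 λ-a.e., we have h⁰ ∈ 𝒜⁰ and X(h⁰) ≡ x. So $\zeta(h)=x(1+n1_{\Sigma_1})$.

### Step 3. Unbounded profit on Σ₂

The idea that a null event can be hedged cheaply, path by path, comes from Ville and Vovk; see [13].

We use Föllmer's Itô formula [14]. It states that, for each continuous path with a continuous quadratic variation along the dyadic partitions, Itô's formula holds for all smooth functions, the integral being the limit of left-point Riemann sums. Almost every Brownian path qualifies. Since the formula is pathwise, the function may depend on τ.

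Consider $\Phi(w,\theta)=\phi(\theta,w_{t_1},\dots,w_{t_l})$, where $0=t_0<\dots<t_l=T$ are dyadic points of [0,T]. Assume that φ is smooth and bounded, has bounded derivatives, and satisfies inf φ > 0. On Ω₁ put

$$u_t=\int\Phi(W\otimes_tw',\tau)\,\mathbb W(dw').$$

Then $u_T=\Phi$ and $u_\tau=\Pi\Phi$. On $[t_j,t_{j+1}]$ we have $\log u_t=\ell(t,W_t)$. The function ℓ depends on the parameters $\tau,W_{t_1},\dots,W_{t_j}$, is smooth with bounded derivatives, and solves

$$\partial_t\ell+\tfrac12\Delta\ell+\tfrac12|\nabla\ell|^2=0.$$

Put $b_t=\nabla\ell(t,W_t)$ on $[t_j,t_{j+1})$. For the m-th dyadic partition $(s_i)$, let $b^m$ equal $b_{s_i}1_{\{\tau\le s_i\}}$ on $(s_i,s_{i+1}]$. This process is elementary. Föllmer's formula gives

$$\int_\tau^Tb^m\cdot dW-\tfrac12\int_\tau^T|b^m|^2dt\longrightarrow\log\frac{\Phi}{\Pi\Phi}\qquad P\text{-a.s. on }\Omega_1.$$

The quantity $2\log L(b^m/2)$ equals the left side plus $\int_\tau^T(|b^m|^2/4+b^m\cdot\vartheta)dt$, and this integral is at least −I. Therefore

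$$\liminf_mL(b^m/2)^2\ge e^{-I}\,\Phi/\Pi\Phi.\tag{5}$$

Choose functions $\Phi_n$ of this form with $\Phi_n\to1_{\Sigma_2}$ in $L^1(P|_{\Omega_1}+Q)$. This is possible because θ and the dyadic coordinates generate the Borel σ-field. By Lemma 1,

$$\int_{\Omega_1}\Pi\Phi_n\,dP=\int\Phi_n\,dQ\to Q(\Sigma_2)=0.$$

So $\Phi_n/\Pi\Phi_n\to\infty$ in probability on Σ₂. By (5) and a diagonal choice, a sequence in $\mathcal C_{el}$ tends to ∞ in probability on Σ₂.

Average this sequence with the one from Step 2 and apply Lemma 2(a). This proves (i).

### Step 4. Separating the singular term

Put $\hat V=\sup_{\zeta\in\mathcal R}E[U(\zeta);\Sigma^c]$. By Lemmas 2(b) and 3, $E[U(\zeta);\Sigma^c]\le\hat V$ for each ζ ∈ 𝒞. Hence $V(x)\le U(\infty)P(\Sigma)+\hat V$.

Conversely, fix ζ ∈ ℛ. By Lemma 2(b) and part (i), after passing to subsequences, there are $\zeta_n,\zeta_n'\in\mathcal C$ with $\zeta_n\to\zeta$ a.s. on Σᶜ and $\zeta'_n/n\to\infty$ a.s. on Σ. The elements $(1-1/n)\zeta_n+\zeta'_n/n$ of 𝒞 have lower limit at least $\zeta1_{\Sigma^c}+\infty1_\Sigma$. Lemma 3 now gives

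$$V(x)=U(\infty)P(\Sigma)+\hat V.$$

### Step 5. Splitting at default

Let (h⁰,h¹) ∈ 𝒜⁰ × 𝒜¹ and η = X(h⁰)(1 − h⁰·g). By (3),

$$E[U(\zeta(h));\Sigma^c]=E[G_TU(X_T(h^0))]+\int\rho\,U(\eta L(h^1))\,dQ.$$

Conditioning on 𝒫 shows that $\hat V$ is at most the supremum in (4).

For the converse, fix h⁰ for which the expression S in braces in (4) exceeds −∞. After-default strategies can be pasted along sets of 𝒫, so the family defining v(η) is directed upward. Choose $h^1_n$ with $\Pi[\rho U(\eta L(h_n^1))]\uparrow v(\eta)$. The payoffs $\zeta_n=\varepsilon x+(1-\varepsilon)\zeta(h^0,h^1_n)$ lie in ℛ, and

$$\Pi[\rho U(\zeta_n)]\ge\max\Big\{U(\varepsilon x)\Pi\rho,\ \ \varepsilon U(x)\Pi\rho+(1-\varepsilon)\Pi\big[\rho U(\eta L(h_n^1))\big]\Big\}.$$

The first lower bound is Q-integrable, so Fatou's lemma applies. Using concavity on {τ = ∞} as well, we get $\hat V\ge\varepsilon U(x)P(\Sigma^c)+(1-\varepsilon)S$. Letting ε → 0 proves (ii). ∎

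## 4. Power utility and the uniqueness question

Let U(x) = xᵖ/p with p < 1 and p ≠ 0. Assume, as in [1], that $G_T>0$ a.s. and V(1) < ∞. The second condition is automatic for p < 0. For both signs of p, the first term of (4) is then zero.

Write ϑ for ϑ⁰. By (1) and $G_T>0$, it is a.s. square integrable on [0,T].

By homogeneity, v(η) = kηᵖ/p with k = p v(1) ≥ 0, and k = 0 on Σ₁. Moreover $E\int k\,dA<\infty$. For p > 0 this follows from (4) with h⁰ = 0, and for p < 0 from k ≤ Πρ. Set

$$\kappa=ka,\qquad K_t=\int_0^tk1_N\,dA,\qquad \bar g=g1_{\{a>0\}}.$$

Let ℋ be the set of 𝔽-predictable h with $\int_0^T|h|^2dt<\infty$ and $h\cdot\bar g\le1$. Write Xʰ for X(h) with x = 1, and put

$$dK^h=\kappa(1-h\cdot\bar g)^pdt+dK,\qquad \xi^h_t=G_T\Big(\frac{X^h_T}{X^h_t}\Big)^p+\int_{(t,T]}\Big(\frac{X^h_s}{X^h_t}\Big)^pdK^h_s.$$

Then (4) reads

$$V(x)=x^p\sup_{h\in\mathcal H}E[\xi_0^h/p].\tag{6}$$

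To see this, note that h can be set to zero on N. Allowing $h\cdot\bar g=1$ does not change the supremum. Indeed, the strategy with wealth ε + (1−ε)Xʰ satisfies the strict constraint, and its payoff is at least $(1-\varepsilon)^p\xi^h_0/p$.

Define

$$F_t(y,z,h)=(y\vartheta_t+z)\cdot h-\tfrac{1-p}2\,y|h|^2+\kappa_t\frac{(1-h\cdot\bar g_t)^p}p,\qquad f_t(y,z)=p\sup_{h\cdot\bar g_t\le1}F_t(y,z,h).$$

The BSDE is

$$Y_t=G_T+\int_t^Tf_s(Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\cdot dW_s.\tag{7}$$

A solution consists of an adapted càdlàg Y and a predictable Z with $\int_0^T(|Z|^2+|f(Y,Z)|)dt<\infty$. It is *strictly positive* if $\inf_tY_t>0$ a.s. Under (DH) we have K = 0, and (7) is the equation of [1].

**Theorem C.**

(a) Equation (7) has a smallest strictly positive solution Y, and $V(x)=Y_0U(x)$. The pointwise maximizer $\hat h$ of F(Y,Z,·) is the unique optimizer of (6), up to λ-null sets.

(b) If p < 0, Y is the only strictly positive solution of class (D). If p > 0, it is the only strictly positive solution such that $(X^h)^pY$ is of class (D) for every h ∈ ℋ.

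(c) If p > 0, every y > Y₀ is the initial value of a strictly positive solution.

Part (a) does not need the extra integrability condition that [1, Theorem 4.2] imposes for the pointwise formula. The minimality and verification arguments in Step 4 follow the pattern of [1] and [11].

Jiao and Pham ask about uniqueness in a class $L^b_+$ of nonnegative processes. For p > 0 this class contains every nonnegative solution, so by (c) **uniqueness fails in every model**. For p < 0 its members are dominated by a martingale, hence of class (D). So by (b) **uniqueness holds in every model among its strictly positive members**. Example 3 shows that strict positivity cannot be dropped.

### Proof

For y > 0, the function F(y,z,·) is upper semicontinuous and strongly concave on $\{h\cdot\bar g\le1\}$. So it has a unique maximizer h*, measurable in the data, and

$$f(y,z)/p-F(y,z,h)\ge\tfrac{1-p}2\,y\,|h-h^*|^2.\tag{8}$$

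Take h = 0 in (8). Since ∫κ dt < ∞, the maximizer along (Y,Z) belongs to ℋ whenever inf Y > 0 and ∫|f(Y,Z)|dt < ∞. We use $Y_-$ to obtain a predictable version.

**Step 1: the value process.** Put

$$Y_t=p\operatorname*{ess\,sup}_{h\in\mathcal H}E[\xi^h_t/p\mid\mathcal F_t],\qquad J^h=(X^h)^pY+\int_0^\cdot(X^h)^pdK^h.$$

We use the martingale optimality principle [15], in the form used in [1, §4.2]: Jʰ/p is a supermartingale whenever $E\xi_0^h<\infty$.

The function $E[J^0_t/p]=\sup\{E[\xi^h_0/p]:h=0\text{ on }[0,t]\}$ is right-continuous. To see this, apply Lemma 3 to the strategies $h1_{(t+\delta,T]}$ as δ ↓ 0, with the measure equal to $G_T\mathbb W$ on {τ = ∞} and to kQ on Ω₁. So Y has a càdlàg version.

For p > 0 we have $Y_t\ge E[G_T\mid\mathcal F_t]$. For p < 0, let ν = |p|/(1−p) and $H=\mathcal E(-\int\vartheta\cdot dW)$. Each HXʰ is a supermartingale, so Hölder's inequality gives

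$$Y_t^{1-\nu}\ge H_t^{-\nu}E[G_T^{1-\nu}H_T^\nu\mid\mathcal F_t].$$

In both cases inf Y > 0.

**Step 2: an inequality for the drift.** Apply the Doob–Meyer decomposition and martingale representation to J⁰/p. This gives dY = −dK − dΓ + Z·dW, with Γ predictable and of finite variation. By Itô's formula,

$$dJ^h/p=(X^h)^p\big[F(Y,Z,h)\,dt-d\Gamma/p\big]+d(\text{local martingale}).\tag{9}$$

Test (9) with $h=b1_{\{b\cdot\bar g\le1-1/n\}}$ for b ∈ ℚᵈ, switched off when Xʰ first reaches 1/m. These strategies have $E\xi_0^h<\infty$, so the drift in (9) is nonpositive. By concavity, the supremum of F over rational b with $b\cdot\bar g<1$ equals f/p.

Varying b, n and m, and using f/p ≥ κ/p, we find that f(Y,Z) is pathwise integrable and that

$$d\Lambda:=\big(d\Gamma-f(Y,Z)\,dt\big)/p\ge0.$$

In particular $\hat h\in\mathcal H$. Write $\hat X=X^{\hat h}$.

**Step 3: equality and optimality.** Let hⁿ be a maximizing sequence for (6), with wealth Xⁿ. By (9), the increasing part of the supermartingale $J^{h^n}/p$ is

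$$B^n=\int_0^\cdot(X^n)^p\Big[d\Lambda+\big(f(Y,Z)/p-F(Y,Z,h^n)\big)dt\Big].$$

It satisfies $EB^n_T\le(Y_0-E\xi_0^{h^n})/p\to0$.

Let $T_n$ be the first time that $|\log(X^n/\hat X)|$ reaches 1, capped at T. By (8), $\int_0^{T_n}|h^n-\hat h|^2dt\to0$ in probability. We also have

$$\log(X^n/\hat X)=\int(h^n-\hat h)\cdot\big(dW+(\vartheta-\hat h)dt\big)-\tfrac12\int|h^n-\hat h|^2dt.$$

So this process tends to 0 in probability, uniformly on $[0,T_n]$. Hence $P(T_n<T)\to0$, and $X^n\to\hat X$ uniformly in probability. Now $B^n_T\to0$ forces Λ = 0. Thus (Y,Z) solves (7).

It also follows that, in probability, $h^n\to\hat h$ in L²(dt) and $F(Y,Z,h^n)\to F(Y,Z,\hat h)$ in L¹(dt). Hence $\kappa(1-h^n\cdot\bar g)^p\to\kappa(1-\hat h\cdot\bar g)^p$ in L¹(dt), and $\xi_0^{h^n}\to\xi^{\hat h}_0$, both in probability. For p < 0, Fatou's lemma shows that $\hat h$ is optimal.

For p > 0, we show that the L¹-bounded family $\{\xi^h_0:h\in\mathcal H\}$ is uniformly integrable, by an argument of Kramkov and Schachermayer [16]. If it were not, there would be δ > 0, strategies $h_i$ and disjoint events $O_i$ with $E[\xi_0^{h_i};O_i]\ge\delta$. Split the capital equally among $h_1,\dots,h_n$. The resulting h satisfies $\xi_0^h\ge n^{-p}\max_{i\le n}\xi_0^{h_i}$, so $E\xi_0^h\ge n^{1-p}\delta$. This contradicts V(1) < ∞. So $\hat h$ is again optimal.

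Any optimizer forms a constant maximizing sequence, and therefore equals $\hat h$.

**Step 4: minimality and part (b).** Let $(\tilde Y,\tilde Z)$ be a strictly positive solution, with maximizer $\tilde h\in\mathcal H$. Define $\tilde J^h$ from $\tilde Y$ as above. By (9), $\tilde J^h/p$ is a local supermartingale whenever $K^h_T<\infty$. Integrability of f gives $K_T^{\tilde h}<\infty$, and $\tilde J^{\tilde h}$ is a local martingale.

*Case p < 0.* The nonnegative local martingale $\tilde J^{\tilde h}$ is a supermartingale. So $\tilde Y_t\ge E[\xi_t^{\tilde h}\mid\mathcal F_t]\ge Y_t$.

Suppose that $\tilde Y$ is of class (D), and fix t and h. Let h′ vanish up to t and have wealth $\varepsilon+(1-\varepsilon)X^h/X^h_t$ afterwards. Then $0\le\tilde J^{h'}\le\varepsilon^p(\tilde Y+K^0_T)$, so $\tilde J^{h'}$ is a true submartingale. This gives

$$\tilde Y_t\le E[\xi_t^{h'}\mid\mathcal F_t]\le(1-\varepsilon)^pE[\xi_t^h\mid\mathcal F_t].$$

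Hence $\tilde Y=Y$. The process Y is itself of class (D), because $Y_t\le E[\xi_0^0\mid\mathcal F_t]$.

*Case p > 0.* Each $\tilde J^h$ is a nonnegative supermartingale, so $\tilde Y\ge Y$. If $(X^{\tilde h})^p\tilde Y$ is of class (D), then $\tilde J^{\tilde h}$ is a martingale. So $\tilde Y_t=E[\xi_t^{\tilde h}\mid\mathcal F_t]\le Y_t$.

It remains to check that Y has the stated class (D) property. Since $\hat h$ is optimal, $J^{\hat h}$ is a martingale. So for each stopping time S we have $J^h_S=E[\xi_0^{h'}\mid\mathcal F_S]$, where h′ follows h until S and $\hat h$ afterwards. The uniform integrability from Step 3 finishes the proof of (a) and (b).

**Step 5: part (c).** Fix a unit vector e and put $c_t=(T-t)^{-1/2}e$. For δ > −Y define

$$z(\delta)=Z-p\delta\hat h+c,\qquad r(\delta)=f(Y+\delta,z(\delta))-pF(Y+\delta,z(\delta),\hat h).$$

Since p > 0, r is convex in δ. By (8),

$$F(Y+\delta,z(\delta),h)-F(Y+\delta,z(\delta),\hat h)\le\big(\delta(\vartheta-\hat h)+c\big)\cdot(h-\hat h)-\tfrac{1-p}2(Y+\delta)|h-\hat h|^2.$$

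Maximizing over h gives

$$0\le r(\delta)\le\frac{p\,|\delta(\vartheta-\hat h)+c|^2}{2(1-p)(Y+\delta)}.$$

This bound, convexity and inf Y > 0 show that r is Lipschitz on bounded subsets of [0,∞). The Lipschitz constant is pathwise integrable on compact subintervals of [0,T). So Picard iteration gives a unique adapted solution of

$$\Theta_t=y-Y_0+\int_0^t\hat X^pc\cdot dW-\int_0^t\hat X^p\,r(\Theta/\hat X^p)\,ds$$

up to its first zero S.

Since r ≥ 0, Θ is bounded above by the sum of y − Y₀ and the stochastic integral. In particular it does not explode. The bracket of that integral diverges at T, so its lower limit there is −∞. Hence S < T a.s.

Put $\delta=\Theta/\hat X^p$. Let $(\tilde Y,\tilde Z)=(Y+\delta,z(\delta))$ on [0,S], and $(\tilde Y,\tilde Z)=(Y,Z)$ afterwards. On [0,S], Itô's formula gives

$$d\delta=-\big[f(\tilde Y,\tilde Z)-f(Y,Z)\big]dt+(\tilde Z-Z)\cdot dW.$$

So $(\tilde Y,\tilde Z)$ is a strictly positive solution with $\tilde Y_0=y$. ∎

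## 5. Examples showing sharpness

Throughout this section, d = 1, μ = 0 and σ = 1.

### Example 1. An intensity is not enough

Let $B_s=W_T-W_{T-s}$. Let η be independent of W, with density $re^{-r^2/2}$ on (0,∞). Let S be the first time B hits η. Put τ = T − S if S < T, and τ = ∞ otherwise.

For s < T, the joint density of (S,η) is

$$(2\pi s^3)^{-1/2}\,r^2e^{-r^2(1+1/s)/2}.\tag{10}$$

So S has density $\frac12(1+s)^{-3/2}$ there. By the strong Markov property of B at S, the path of W on [0,τ] is Brownian given τ. Hence

$$dA_\theta=\tfrac12(1+T-\theta)^{-3/2}d\theta.$$

Thus τ has an intensity. Also $G_T=\exp(-(\max B)^2/2)>0$.

However, on Ω₁ we have τ < T and $W_t>W_\tau$ for all t ∈ (τ,T]. By Lemma 1 this event is Q-null. So Σ = Ω₁ a.s. and ρ = 0.

Therefore V = ∞ for p > 0. For p < 0, Theorem C applies with κ = 0 and K = 0. The default then enters only through $G_T$ and the constraint hg ≤ 1.

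### Example 2. Corollary B fails for two defaults

Let τ₁ be the time of Example 1, and let τ₂ − τ₁ be an independent standard exponential variable. Suppose that the stock loses half its value at each default. Both times have intensities, and τ₁ has no conditional density. We show that NA₁ holds nevertheless.

Put $R_t=W_t-W_{\tau_1}$. By Williams' time reversal [17, Ch. VII], given (S,η) = (s,r), the process R is a three-dimensional Bessel bridge from 0 to r of length s. It is conditionally independent of the path before τ₁.

By (10), the law of η given S = s is the law at time s of a Brownian excursion of length s + 1. So, given the past at τ₁, R is the initial part of an excursion ending at time T + 1.

Thus dW = dβ + b dt for a Brownian motion β of the full filtration, with

$$b_t=\frac1{R_t}-\frac{R_t}{T+1-t}\quad\text{for }t>\tau_1.$$

Before τ₁, the Jeulin–Yor formula (see [6]) gives b dt = d⟨W,G⟩/G, where $G_t=P(\tau_1>t\mid\mathcal F_t)$ is pathwise bounded away from zero. Hence $b'=b-1_{(\tau_1,\tau_2]}/R$ is square integrable, and $\int_{\tau_1\wedge T}^Tdt/R<\infty$.

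Solvency at τ₂ forces h ≤ 2 a.e. on (τ₁, τ₂ ∧ T]. With $M=\mathcal E(\frac12\int h\,d\beta)$, terminal wealth is therefore at most

$$x\exp\Big(2\int_{\tau_1\wedge T}^T\frac{dt}{R}+\int_0^Tb'^2dt\Big)\prod_{i=1}^2M_T\big(1+|h_{\tau_i}|1_{\{\tau_i\le T\}}\big).$$

Write $M_T|h_{\tau_i}|=(M_T/M_{\tau_i})\cdot M_{\tau_i}|h_{\tau_i}|$. The first factor has mean at most 1. The second is bounded in probability by the argument of Section 3, Step 1, because τᵢ has an intensity. So NA₁ holds: the risk of the second default forbids the leverage needed to exploit the first.

### Example 3. Strict positivity is needed for p < 0

Let γ = 0 and let τ be an independent standard exponential time, so that (DH) holds. With ν = |p|/(1−p), we have

$$Y_t=e^{-t},\qquad f_t(y,z)=e^{-t}-\frac{\nu z^2}{2y}\quad(y>0).$$

Put $c_t^2=4T/(\nu(T-t))$. On [0,T), solve

$$d\tilde Y=\big(\nu c^2/2-e^{-t}\big)dt+c\sqrt{\tilde Y}\,dW,\qquad \tilde Y_0\in(0,1).$$

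The drift is at least νc²/4. By the Yamada–Watanabe and comparison theorems [17, Ch. IX], there is a strong solution. It dominates a squared Bessel process of dimension ν run with the clock $\frac14\int c^2dt$, which diverges at T.

That process is unbounded and spends zero time at 0. So $\tilde Y$ meets Y before T, and we let it follow Y afterwards. With $\tilde Z=c\sqrt{\tilde Y}$ until the meeting time and $\tilde Z=0$ afterwards, this solves (7).

Since $0\le\tilde Y\le Y$, the solution belongs to the class $L^b_+$ of [1]. It differs from Y.
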